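\documentclass[12pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb,times,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\lmax}{\lambda_{\rm max}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\tr}{tr}

\title{Strict Reliability of Acyclic Oscillator Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lin, Shea-Brown and Young showed that an acyclic network of pulse-coupled phase oscillators driven by white noise has $\lmax\le0$ if its stationary measure has a density. They left open whether such networks are actually reliable. We settle this for almost all frequencies and couplings, with no density assumption. Either some unstimulated oscillator has only silent parents, or $\lmax<0$ and any two initial conditions synchronize exponentially fast. The main step is that an oscillator with nonconstant input, attached to a reliable network, is reliable for all but a discrete set of its frequencies. Both obstructions, silence and exceptional frequencies, occur in a chain of four oscillators. When every oscillator has its own stimulus there are no exceptions, and we give a negative upper bound for $\lmax$ that is independent of the size of the network.
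\end{abstract}

\begin{small}
\tableofcontents
\end{small}

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A driven network is called reliable if its response to a given stimulus eventually ceases to depend on its initial state. This paper concerns the reliability of the oscillator networks studied by Lin, Shea-Brown and Young \cite{LSY1,LSY2}, in the case where the connection graph has no cycles.

A single oscillator driven by white noise is known to be reliable \cite{Ritt,TT}. For acyclic networks, the main theorem of \cite{LSY2} states that the top Lyapunov exponent satisfies $\lmax\le0$ with respect to any stationary measure with a density. Two gaps separate this from reliability. The first is strict negativity. It is expected in \cite{LSY2} to hold typically when every oscillator has a stimulus or a parent, but it is left open in \cite{LSY1} even for a feedforward pair. The second is that $\lmax<0$ yields only finitely many random sinks, and not necessarily one. For later work on layered and feedforward networks see \cite{LSY3,DCLX}. We know of no result closing either gap for this model.

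Our main technical result is in Sect.~2. We attach one oscillator downstream of a reliable network, and show that if its input is not constant, then the enlarged network is reliable for all frequencies of the new oscillator outside a discrete set. Reliability is meant in a strong sense, which includes $\lmax<0$, uniqueness of the stationary measure, and exponential collapse onto a single trajectory. No hypoellipticity is assumed, and the stimulus may reach the oscillator through any number of intermediaries.

In Sect.~3 we deduce that for almost all parameters an acyclic network is reliable if and only if no oscillator is \emph{cut off}, meaning that it has no stimulus and its parents emit no pulses. In particular, excitatory acyclic networks with stimulated sources are reliable on an open dense set of parameters of full measure. We also identify networks that are reliable for \emph{all} parameters. They include the feedforward pair, and the networks with a stimulus at every site, for which we obtain an explicit rate.

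Sect.~4 shows that the qualifications are necessary. In a chain of four oscillators, inhibition can make $\lmax=0$ on an open set of parameters, so the expectation in \cite{LSY2} is false as it stands. In the same chain, an oscillator can receive randomly timed pulses forever and still have exponent zero.

The proofs draw on several sources. The invariance principle \cite{Led,Cr,AV,Mal,BMNNT} reduces negativity of a fiber exponent to the absence of an invariant family of measures; our task is to rule out such families. For this we use the classical fact that these oscillators obey a Riccati equation (\cite{EK}; see also \cite{Al}), which turns frequency into a spectral parameter. For random Schr\"odinger operators, the Lyapunov exponent is positive at almost every energy when the potential is nondeterministic \cite{Kot}, and at every energy when it is a suitable function of Brownian motion on a manifold \cite{GMP}. Discrete exceptional sets were obtained for potentials made of independent blocks in \cite{DSS,Buc}, and for potentials generated by hyperbolic maps in \cite{ADZ}. The use of an inverse spectral theorem is borrowed from \cite{Buc}, and its combination with an invariance principle from \cite{ADZ}. Our inputs have neither independent blocks nor hyperbolic periodic orbits. In their place we resample the noise while holding fixed the upstream state at both ends of a time interval.

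\section{Model and notion of reliability}

\subsection{The network}

Following \cite{LSY2}, we consider phases $\theta_1,\dots,\theta_N\in S^1=\R/\mathbb Z$ governed by
\begin{equation}\label{model}
d\theta_i=\omega_i\,dt+z(\theta_i)\big(V_i\,dt+\eps_i\circ dW_i\big),
\qquad V_i=\sum_{j\ne i}a_{ji}\,g(\theta_j),
\end{equation}
where $\omega_i>0$, $a_{ji}\in\R$, $\eps_i\ge0$, and
\[
z(\theta)=\frac{1-\cos2\pi\theta}{2\pi}=\frac{\sin^2\pi\theta}{\pi}.
\]
The pulse $g$ is a smooth function on $S^1$ with integral $1$. It vanishes outside $(-b,b)$, where $b\le\frac1{10}$. On $(-b,b)$ it is positive and has exactly one critical point. Any two of the Brownian motions $W_i$ are either independent or identical.

We call $j$ a \emph{parent} of $i$ if $a_{ji}\neq0$, and write $U_i$ for the set of ancestors of $i$. A \emph{subnetwork} is a set of oscillators containing the parents of each of its members; it evolves autonomously. Oscillator $i$ is \emph{stimulated} if $\eps_i>0$. Its stimulus is \emph{private} if, moreover, no stimulated ancestor $j$ has $W_j=W_i$. The theorem of \cite{LSY2} is stated for independent stimuli, which are private.

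We read (\ref{model}) in the Stratonovich sense. If all stimuli are private, our results and proofs hold for the It\^o interpretation as well.

Let $\Phi_s$ be the flow of the vector field $z$ on $S^1$. The substitution $\theta_i=\Phi_{\eps_iW_i(t)}(\eta_i)$ turns (\ref{model}) into an ordinary differential equation for $\eta$ \cite{Sus}. The flow $F_t=F_t(\,\cdot\,,W)$ on $\T^N$ is therefore defined for every continuous path $W$, and it is smooth in the initial point and in $W\in C([0,t])$. The quantities $\sup_{t\le T}\|(DF_t)^{\pm1}\|_\infty$ have moments of all orders, locally uniformly in the parameters \cite{Kun}. Stationary measures will always be those of the Markov chain given by $F_1$.

\subsection{Reliability as contraction on average}

\begin{definition}
A network is \emph{reliable} if there are $p\in(0,1]$ and $C,c>0$ such that
\begin{equation}\label{R}
\E\,d(F_tx,F_tx')^p\le Ce^{-ct}\,d(x,x')^p\qquad\text{for all }x,x'\in\T^N,\ t\ge0 .
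\end{equation}
\end{definition}

This implies each of the notions of reliability in \cite{LSY1,LSY2}. Letting $x'\to x$ and using Jensen's inequality gives $\lmax\le-c/p$. By Borel--Cantelli, any two given trajectories almost surely approach each other exponentially fast. If $W$ is two-sided, the solution started from $x$ at time $-n$ converges almost surely, as $n\to\infty$, to a solution $\xi(t)$ that does not depend on $x$. The value $\xi(t)$ is a function of the noise increments before time $t$. Its law is the only stationary measure, and the sample measure is $\delta_{\xi(0)}$.

Subnetworks of reliable networks are reliable, and so are unions of reliable subnetworks (take the smallest $p$). Reliability is also an open condition on the parameters. Indeed, (\ref{R}) is equivalent to $\sup_{x\ne x'}\E\,d(F_Tx,F_Tx')^p/d(x,x')^p<1$ for some $T$, and $DF_T$ depends continuously on the parameters in the norm $\E\|\cdot\|_\infty$.

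The following criterion is of a known type; compare \cite{BM}. The truncated distance in its proof is taken from \cite{HMS}.

\begin{lemma}\label{crit}
A network is reliable provided that
\begin{itemize}
\item[(a)] $\lmax<0$ for every ergodic stationary measure, and
\item[(b)] for all $x,x'$ and $\delta>0$ there is an integer $t$ with $\PP\big(d(F_tx,F_tx')<\delta\big)>0$.
\end{itemize}
Condition (b) holds if every stationary measure of the two-point motion is carried by the diagonal.
\end{lemma}

\noindent{\bf Proof:} By the uniform subadditive ergodic theorem \cite[Sect.~1.4]{BM}, (a) implies that $\sup_x\E\log\|DF_n(x)\|<0$ for some $n$. The moment bounds then give $\sup_x\E\|DF_n(x)\|^p<1$ for some $p\in(0,1]$. By dominated convergence there are $\delta>0$ and $\gamma<1$ such that
\[
\E\,d(F_nx,F_nx')^p\le\gamma\,d(x,x')^p\qquad\text{when }d(x,x')\le\delta .
\]
Put $D=\min(1,d/\delta)^p$ and $D_m(x,x')=\E D(F_{mn}x,F_{mn}x')$. Then $D_1\le D$ everywhere, and $D_1\le\gamma D$ where $d\le\delta$. So the continuous functions $D_m$ decrease with $m$. By (b) and the moment bounds, each pair has $D_m(x,x')<1$ for some $m$. By compactness, $\gamma'=\max D_m<1$ for some $m$. Hence $D_m\le\max(\gamma,\gamma')D$, and iteration gives (\ref{R}).

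For the last assertion, note that weak limits of the time averages of the law of $(F_tx,F_tx')$ are stationary for the two-point motion. \hfill$\square$

\medskip
In a reliable network, we say that $j$ \emph{fires} if $\xi_j$ visits $0$ with positive probability, and that $j$ is \emph{silent} if $g(\xi_j)=0$ almost surely. An oscillator that fires is not silent.

\begin{lemma}\label{fire}
In a reliable network, $j$ fires if $\eps_j>0$ or if $\E V_j(\xi(0))>-\pi\omega_j$.
\end{lemma}

\noindent{\bf Proof:} If $j$ does not fire, $q=-\cot\pi\xi_j$ is a finite stationary process satisfying
\begin{equation}\label{ric}
dq=\big(\pi\omega_j(1+q^2)+V_j\big)\,dt+\eps_j\,dW_j .
\end{equation}
(The It\^o interpretation adds a bounded drift when $\eps_j>0$.) If $\eps_j=0$ and $\E V_j>-\pi\omega_j$, the ergodic theorem gives $q\to+\infty$, contradicting stationarity. If $\eps_j>0$, then $q$ dominates a solution of $dq=(\pi\omega_jq^2-C)dt+\eps_jdW_j$, which explodes with positive probability. \hfill$\square$

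\section{Adding an oscillator to a reliable network}

Throughout this section, $i$ is an oscillator that lies on no cycle, and $U=U_i$ is assumed reliable. The set $U$ may be empty, and it may contain cycles. Let $X_t\in\T^U$ be its stationary solution and $\mu$ the law of $X_t$. We drop the index $i$ from $\theta_i,\omega_i,\eps_i,V_i$. The \emph{input} to $i$ is the continuous path
\[
I(t)=\int_0^tV(X_s)\,ds+\eps\,\big(W_i(t)-W_i(0)\big).
\]
We call it \emph{constant} if $\eps=0$ and $V$ is $\mu$-a.e.\ constant.

\begin{theorem}\label{T1}
Fix all parameters of $U\cup\{i\}$ except the frequency $\omega$ of oscillator $i$.
\begin{itemize}
\item[(a)] If the input is constant, $U\cup\{i\}$ is not reliable for any $\omega$.
\item[(b)] If the input is not constant, there is a set $Z\subset(0,\infty)$, finite in every bounded interval, such that $U\cup\{i\}$ is reliable for all $\omega\notin Z$.
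\item[(c)] One can take $Z=\emptyset$ in each of the following cases:
\begin{itemize}
\item[(c1)] $i$ has a private stimulus;
\item[(c2)] $\eps=0$, and $i$ has a stimulated parent $j$ that has no child in $U$ and shares its stimulus with no other member of $U$.
\end{itemize}
\end{itemize}
\end{theorem}

Part (a) is immediate. Over the support of $\mu$, the phase $\theta$ follows an autonomous flow on $S^1$. If (\ref{R}) held, the time-$t$ map of this flow would be a strict contraction of $S^1$ onto itself for large $t$, which is impossible. The rest of the section is devoted to (b) and (c).

\subsection{Invariant families and the linear representation}

Let $f_t=f_t(x,W)$ be the circle diffeomorphism taking $\theta(0)$ to $\theta(t)$ when $X_0=x$. The \emph{fiber exponent} of an ergodic stationary measure of $U\cup\{i\}$ is $\lim\frac1t\log f_t'(\theta(0))$. Since $DF_t$ is block triangular, $\lmax$ is the larger of this number and the top exponent of $U$ \cite[Prop.~3.5]{LSY2}.

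An \emph{invariant family} is a measurable family $\{\nu_x\}$ of probability measures on $S^1$ such that
\begin{equation}\label{inv}
(f_T)_*\nu_{X_0}=\nu_{X_T}\qquad\text{almost surely}
\end{equation}
for $T=1$, and hence for all integers $T\ge1$.

We use the invariance principle in the form of \cite[Corollary~F]{BMNNT}. Let $(t_n)$ be an ergodic stationary Markov chain, and let $h_t$ be $C^1$ circle diffeomorphisms with $\E\log^+\|h_{t_0}'\|_\infty<\infty$. Suppose no measurable family satisfies $(h_{t_0})_*\nu_{t_0}=\nu_{t_1}$ almost surely. Then the exponent is negative for every stationary law of the chain $(t_n,\theta_n)$, where $\theta_{n+1}=h_{t_n}(\theta_n)$.

We apply this with $t_n$ consisting of $X_n$ and the noise increments on $[n,n+1]$. The noise in $t_1$ is independent of $t_0$, so a family as above can depend only on the state. We conclude:
\begin{equation}\label{IP}
\text{\it if there is no invariant family, then all fiber exponents are negative.}
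\end{equation}

Next we represent $f_t$ by matrices. This is valid in the Stratonovich interpretation, and in either interpretation if $\eps=0$. The remaining It\^o case falls under (c1), which is treated separately in Sect.~2.4. For $k\in\C$ consider the equation for $y=(u,v)\in\C^2$ given by
\begin{equation}\label{lin}
du=kv\,dt,\qquad dv=-ku\,dt-u\,dI .
\end{equation}
With $w=v+Iu$, this becomes the ordinary differential equation
\begin{equation}\label{can}
\begin{pmatrix}0&-1\\1&0\end{pmatrix}\frac d{dt}\begin{pmatrix}u\\w\end{pmatrix}
=kH\begin{pmatrix}u\\w\end{pmatrix},\qquad
H=\begin{pmatrix}1+I^2&-I\\-I&1\end{pmatrix},
\end{equation}
so it makes sense for every continuous $I$. Let $A_{s,t}(k)\in SL_2(\C)$ be the transfer matrix of (\ref{lin}) from time $s$ to time $t$. It is entire in $k$, real for real $k$, and depends only on the increments of $I$ on $[s,t]$. The matrix $A_{s,t}(0)$ is lower triangular with ones on the diagonal.

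For $k=\pi\omega$ and a real solution $y=r(\sin\pi\theta,\cos\pi\theta)$, one finds $d\theta=\omega\,dt+z(\theta)\circ dI$. Thus $f_t$ is the action of $A_{0,t}(\pi\omega)$ on the real projective line. Since the determinant is $1$,
\begin{equation}\label{mob}
|\sin\pi(f_t(\theta)-f_t(\tilde\theta))|=|\sin\pi(\theta-\tilde\theta)|\,\sqrt{f_t'(\theta)f_t'(\tilde\theta)} .
\end{equation}

\begin{lemma}\label{red}
In this setting, if there is no invariant family, then $U\cup\{i\}$ is reliable.
\end{lemma}

\noindent{\bf Proof:} Condition (a) of Lemma~\ref{crit} follows from (\ref{IP}). Consider an ergodic stationary measure of the two-point motion. The two upstream states coincide because $U$ is reliable. Both phases $\theta,\tilde\theta$ have negative fiber exponent, so their distance tends to $0$ by (\ref{mob}). By stationarity they are equal. This gives condition (b). \hfill$\square$

\medskip
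We will use a standard fact about the stabilizer in $SL_2(\R)$ of a probability measure on the projective line. Either the stabilizer is conjugate to a subgroup of $SO(2)$, or the measure is carried by at most two points, which the stabilizer permutes. A matrix exchanging two points has trace zero. Therefore:
\begin{equation}\label{stab}
\text{\it the elements of the stabilizer with nonzero trace have a common eigenvector in $\C^2$.}
\end{equation}

\subsection{The input is not determined by the end states}

The next lemma replaces the controllability or independence assumptions that are usual in this subject. It rests on a dimension count.

\begin{lemma}\label{resample}
If the input is not constant, there is an integer $T$ such that the path $I|_{[0,T]}$ is not almost surely equal to a function of $(X_0,X_T)$.
\end{lemma}

\noindent{\bf Proof:} Suppose first that $I|_{[0,\infty)}$ is a function of $X_0$. By stationarity, the increments of $I$ after time $-n$ are then functions of $X_{-n}$, and hence of the noise before time $-n$. Kolmogorov's zero--one law makes $I$ deterministic. Having stationary increments, $I$ is then linear, so the input is constant. This is excluded, so some $I(t_0)$ is not a function of $X_0$.

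Fix an integer $n_0\ge t_0$. There is a smooth path $h$ on $[0,n_0]$ with $h(0)=0$ such that the derivative of $I(t_0)$ with respect to $W$ in the direction $h$ is nonzero with positive probability. Otherwise, by continuity and the full support of Wiener measure, $I(t_0)$ would not depend on $W$ for $X_0$ in the support of $\mu$. Extend $h$ to be constant outside $[0,n_0]$, and let $h_m$ be its translate by $mn_0$. The events
\[
\big\{\text{the derivative of }I(mn_0+t_0)-I(mn_0)\text{ in the direction }h_m\text{ is nonzero}\big\}
\]
form a stationary sequence. Let $\ell=|U|$. By Poincar\'e recurrence there are $m_0<\dots<m_\ell$ for which these events occur simultaneously with positive probability. Put $T=(m_\ell+1)n_0$.

For $s\in\R^{\ell+1}$, replace $W$ by $W+\sum_ls_lh_{m_l}$, keeping $X_0$ fixed. Let $G(s)\in\T^U$ be the resulting value of $X_T$, and let $Y(s)\in\R^{\ell+1}$ be the vector of increments $I(m_ln_0+t_0)-I(m_ln_0)$. A perturbation does not affect earlier times, so $DY(0)$ is triangular. On the event above it is invertible.

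Now suppose that $I|_{[0,T]}$ is a function of $(X_0,X_T)$. By the Cameron--Martin theorem and Fubini's theorem, for almost every $(X_0,W)$ the map $Y$ agrees Lebesgue-a.e.\ with a measurable function of $G$. Choose an open set of $s$ on which $DY$ is invertible and $G$ has constant rank. This rank is at most $\ell$. In suitable local coordinates $G$ is a linear projection with fibers of positive dimension. The map $Y$ is constant along these fibers almost everywhere, hence everywhere by continuity. This contradicts the invertibility of $DY$. \hfill$\square$

\subsection{Discreteness of the exceptional frequencies}

Before proving Theorem~\ref{T1}(b), we recall two facts about canonical systems, that is, systems of the form (\ref{can}) on a half-line with $H\ge0$ locally integrable and $\int\tr H=\infty$; see \cite{dB} or \cite[Chapters 3 and 5]{Rem}. For ${\rm Im}\,k>0$ there is, up to a scalar, exactly one solution that is square integrable with weight $H$, and its initial direction is holomorphic in $k$. Moreover, by de Branges' uniqueness theorem, this holomorphic function determines $H$ up to a change of the independent variable.

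In our case the weighted square norm is $|u|^2+|v|^2$. Also $\det H\equiv1$, which leaves no freedom to change variables. Let $y^+$ and $y^-$ be the solutions of (\ref{lin}) that are square integrable at $+\infty$ and $-\infty$, and let $m^\pm(t,k)\in\C P^1$ be their directions at time $t$. Then:
\begin{quote}
(W) The function $m^+(t,\cdot)$ depends only on the increments of $I$ after time $t$, and determines them. The same holds for $m^-(t,\cdot)$ and the increments before time $t$.
\end{quote}
The statement for $m^-$ follows from that for $m^+$ by the reflection $(t,u,v)\mapsto(-t,u,-v)$.

We also need a contraction estimate. Let $\kappa={\rm Im}\,k>0$ and $Q(y)={\rm Im}(u\bar v)$. Along solutions of (\ref{lin}),
\[
\frac d{dt}Q=\kappa\,(|u|^2+|v|^2)\ge2\kappa|Q| .
\]
Hence $Q(y^-)>0>Q(y^+)$. In forward time, $Q(y^-)$ grows and $|Q(y^+)|$ decays at exponential rate at least $2\kappa$. For a direction $e\in\C P^1$ define
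\[
\zeta_t(e)=\frac{|\det(e,y^-(t))|}{|\det(e,y^+(t))|}\,\left(\frac{|Q(y^+(t))|}{Q(y^-(t))}\right)^{1/2}\in[0,\infty].
\]
This does not depend on the normalizations of $e$ and $y^\pm$, and it equals $0$ or $\infty$ only at $e=m^\mp(t,k)$. Transfer matrices preserve determinants, so
\begin{equation}\label{zeta}
\zeta_t\big(A_{0,t}(k)e\big)\le e^{-2\kappa t}\,\zeta_0(e),\qquad t\ge0 .
\end{equation}

\medskip
\noindent{\bf Proof of Theorem \ref{T1}(b):} Let $Z$ be the set of $\omega$ for which an invariant family exists. By Lemma~\ref{red} it suffices to show that $Z$ is finite in bounded intervals. Suppose it is not, and let $Z_0$ be a bounded, countably infinite set of values $k=\pi\omega$ with $\omega\in Z$.

\smallskip
\emph{Step 1: resampling.} Take $T$ from Lemma~\ref{resample}. For each $n\in\mathbb Z$, draw a second sample of the noise increments on $[nT,(n+1)T]$ from their conditional law given $(X_{nT},X_{(n+1)T})$. Do this conditionally independently of everything else. The second sample also drives $X_{nT}$ to $X_{(n+1)T}$, and jointly with these two states it has the same law as the first. The enlarged process is stationary under $n\mapsto n+1$.

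Let $E_n$ be the event that the two samples produce different increments of $I$. By Lemma~\ref{resample}, $\PP(E_n)>0$. Let $B_n(k)$ and $\tilde B_n(k)$ be the transfer matrices across the interval for the first and second samples, and put
\[
K_n=\tilde B_n^{-1}B_n,\qquad \hat K_n=A_{0,nT}^{-1}\,K_n\,A_{0,nT}.
\]
These are entire functions of $k$, with trace $2$ at $k=0$.

\smallskip
\emph{Step 2: a common eigenvector for all $k$.} Let $k\in Z_0$ and let $\nu$ be an invariant family for this $k$. By (\ref{inv}), both $B_n$ and $\tilde B_n$ send $\nu_{X_{nT}}$ to $\nu_{X_{(n+1)T}}$. So $K_0$ and $\hat K_n$ both preserve $\nu_{X_0}$. Almost surely this holds for all $k\in Z_0$ and all $n\ge1$ at once.

The traces of $K_0$ and $\hat K_n$ are nonzero entire functions, so they vanish at only finitely many points of $Z_0$. By (\ref{stab}), the two matrices have a common eigenvector at all the other points of $Z_0$. Two complex $2\times2$ matrices have a common eigenvector if and only if their commutator is singular. The entire function $\det(K_0\hat K_n-\hat K_nK_0)$ thus has infinitely many zeros in a bounded set, and so vanishes identically. We have shown:
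\begin{equation}\label{common}
\text{\it almost surely, $K_0(k)$ and $\hat K_n(k)$ have a common eigenvector for all $n\ge1$, $k\in\C$.}
\end{equation}

\emph{Step 3: the eigenvectors avoid $m^\pm$.} Let $\tilde I$ be the path obtained from $I$ by using the second sample on $[0,T]$ only, and let $\tilde m^\pm$ be the corresponding directions. We have $\tilde m^-(0,k)=m^-(0,k)$ and $\tilde m^+(T,k)=m^+(T,k)$. Consequently,
\begin{align*}
K_0\text{ fixes }m^-(0,k)&\iff \tilde m^-(T,k)=m^-(T,k),\\
K_0\text{ fixes }m^+(0,k)&\iff \tilde m^+(0,k)=m^+(0,k).
\end{align*}
On $E_0$, property (W) shows that neither identity holds for all $k$ in the upper half-plane. By holomorphy, each holds for at most countably many $k$. By Fubini's theorem there is a nonrandom $k$ with $\kappa={\rm Im}\,k>0$ such that, almost surely on $E_0$, the matrix $K_0(k)$ fixes neither of $m^\pm(0,k)$. In particular it is not scalar, and has at most two eigendirections. Fix this $k$.

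\smallskip
\emph{Step 4: recurrence.} Let $E_n^R$ be the event that $E_n$ occurs and that every eigendirection $e$ of $K_n(k)$ satisfies $1/R\le\zeta_{nT}(e)\le R$. These events form a stationary sequence, and by Step 3 they have positive probability for some $R$. By Poincar\'e recurrence, $\PP(E_0^R\cap E_n^R)>0$ for arbitrarily large $n$. On this intersection, let $e$ be the common eigendirection given by (\ref{common}). Then $A_{0,nT}e$ is an eigendirection of $K_n$, and (\ref{zeta}) gives
\[
1/R\le\zeta_{nT}(A_{0,nT}e)\le e^{-2\kappa nT}R .
\]
This is false for large $n$. \hfill$\square$

\subsection{Two cases without exceptional frequencies}

\noindent{\bf Proof of Theorem \ref{T1}(c1):} We do not use the linear representation here. The process $X$ is independent of $W_i$. Fix $X$, and let $f^0_{s,t}$ be the fiber map from time $s$ to time $t$ when $W_i$ is constant. Let $W_i$ be constant except for a linear rise by an amount $\sigma$ on a short interval ending at $\tau\in(0,1]$. As this interval shrinks,
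\[
f_1\to f^0_{\tau,1}\circ\Phi_{\eps\sigma}\circ f^0_{0,\tau}.
\]
As $\sigma\to\infty$, $\Phi_{\eps\sigma}(\theta)\to0$ for every $\theta\in S^1$. So for any probability measure $\nu$, the measure $(f_1)_*\nu$ can be made arbitrarily close to the point mass at $f^0_{\tau,1}(0)$. This point is $0$ for $\tau=1$. It differs from $0$ for $\tau$ slightly less than $1$, because $\dot\theta=\omega>0$ at $\theta=0$.

If an invariant family existed, then for almost every $X$ the measure $(f_1)_*\nu_{X_0}$ would be the same for almost every $W_i$. By continuity it would be the same for every continuous $W_i$, contrary to what we just saw. So (\ref{IP}) gives condition (a) of Lemma~\ref{crit}.

For condition (b), take two initial points and an integer $t$ at which their upstream components are close with positive probability. Given the upstream noise, a large rise of $W_i$ just before time $t$ brings both phases close to $0$. A neighborhood of this path has positive Wiener measure. \hfill$\square$

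\medskip
\noindent{\bf Proof of Theorem \ref{T1}(c2):} Suppose there is an invariant family; by Lemma~\ref{red} it is enough to reach a contradiction. The parent $j$ fires by Lemma~\ref{fire}, so its phase passes through points where $zg'\ne0$. Hence there are an integer $T$ and an interval $J\subset(0,T)$ such that, with positive probability, $z(\theta_j)g'(\theta_j)\neq0$ throughout $J$. We work on this event.

Perturb $W_j$ in a direction $h$ with $\dot h\in C_0(J)$. Within $U$ only $\theta_j$ is affected, and its first variation is
\[
\delta\theta_j(t)=\eps_j\,\rho(t)\int_0^t\rho(s)^{-1}z(\theta_j(s))\,\dot h(s)\,ds ,
\]
where $\rho(t)=\partial\theta_j(t)/\partial\theta_j(0)>0$. Fix smooth directions $h_1,h_2,\dots$ whose derivatives span a dense subspace of $C_0(J)$. Replace $W_j$ by $W_j+\sum_{l\le n}s_lh_l$. By Cameron--Martin and Fubini, almost surely (\ref{inv}) holds for all $n$ and Lebesgue-a.e.\ $s\in\R^n$.

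For large $n$, the map $s\mapsto\theta_j(T)$ is a submersion at $0$. As in Lemma~\ref{resample}, the continuous function $s\mapsto(A_{0,T})_*\nu_{X_0}$ is then constant on its local level sets. Along the level set through $0$, the matrices $(A_{0,T}|_{s=0})^{-1}A_{0,T}$ lie in the stabilizer of $\nu_{X_0}$, and near $s=0$ their trace is nonzero. By (\ref{stab}) they have an eigenvector $y_0\in\C^2$ that depends only on $\nu_{X_0}$.

Let $y=(u,v)$ be the solution of (\ref{lin}) with $y(0)=y_0$. Differentiating along the level set and using variation of constants, we get
\begin{equation}\label{orth}
0=\det\big(y_0,A_{0,T}^{-1}\,\delta A_{0,T}\,y_0\big)=-a_{ji}\int_0^Tg'(\theta_j)\,\delta\theta_j\,u^2\,dt
\end{equation}
for every $h$ in the span of the $h_l$ with $\delta\theta_j(T)=0$. By density, (\ref{orth}) holds for every $\dot h\in C_0(J)$ with $\delta\theta_j(T)=0$. For such $h$, the quotient $\delta\theta_j/\rho$ can be any function in $C_c^\infty(J)$. Hence $u=0$ on $J$, and then $v=0$ on $J$ by (\ref{lin}). This contradicts $y_0\ne0$. \hfill$\square$

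\section{Reliability of acyclic networks}

\subsection{Almost all parameters}

Fix an acyclic graph, the amplitudes $\eps_i$, and the pattern in which stimuli are shared. The remaining parameters $(\omega,a)$ are the frequencies and the coupling constants on the edges. Number the oscillators so that parents precede their children.

\begin{definition}
Oscillator $i$ is \emph{cut off} if $\eps_i=0$, the subnetwork $U_i$ is reliable, and every parent of $i$ is silent.
\end{definition}

This includes the free-rotating oscillators of \cite{LSY2}, which have no stimulus and no parents. Sect.~4 shows that it includes others. We can now state our main result on networks.

\begin{theorem}\label{T2}
For Lebesgue-almost every $(\omega,a)$, the following are equivalent:
\begin{itemize}
\item[(i)] the network is reliable in the sense of (\ref{R});
\item[(ii)] $\lmax<0$ for some ergodic stationary measure;
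\item[(iii)] no oscillator is cut off.
\end{itemize}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) hold for all parameters.
\end{theorem}

\begin{lemma}\label{out}
In a reliable acyclic network, if $j$ is not silent, then $g(\xi_j)$ is not almost surely constant.
\end{lemma}

\noindent{\bf Proof:} Suppose $g(\xi_j)$ is a positive constant. Positive level sets of $g$ are finite, so $\xi_j$ is constant in time. By (\ref{model}), this forces $z(\xi_j)\ne0$, $\eps_j=0$, and $V_j$ constant in time. By ergodicity the input to $j$ is constant, which contradicts Theorem~\ref{T1}(a). \hfill$\square$

\medskip
\noindent{\bf Proof of Theorem \ref{T2}:} We have seen that (i) implies (ii). An oscillator that is cut off rotates rigidly in every stationary regime, so its fiber exponent is $0$ and $\lmax\ge0$. Thus (ii) implies (iii).

Let $\mathcal N_i$ be the set of parameters for which $U_i$ is reliable, $U_i\cup\{i\}$ is not, and $i$ is not cut off. Suppose (iii) holds and (i) fails, and let $i$ be the first oscillator for which $U_i\cup\{i\}$ is not reliable. Then $U_i$ is a union of reliable subnetworks, so the parameters lie in $\mathcal N_i$. It remains to show that each $\mathcal N_i$ is null.

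The set $\mathcal N_i$ is Borel. Indeed, reliability is an open condition, and where $U_i$ is reliable its unique stationary measure depends continuously on the parameters.

Fix parameters for which $U_i$ is reliable and $i$ is not cut off. If $\eps_i>0$, the input to $i$ is never constant. If $\eps_i=0$, some parent is not silent. By Lemma~\ref{out}, the vectors $(a_{ji})_j$ for which $\sum_ja_{ji}g(\xi_j)$ is constant then form a proper linear subspace. For couplings outside this subspace, Theorem~\ref{T1}(b) leaves only countably many values of $\omega_i$ in $\mathcal N_i$. Fubini's theorem completes the proof. \hfill$\square$

\begin{corollary}
Suppose every oscillator without parents is stimulated. Consider the parameters for which each unstimulated oscillator $i$ satisfies
\[
\|g\|_\infty\sum_j\max(-a_{ji},0)<\pi\omega_i .
\]
Among these, the reliable networks form an open dense set of full measure. The same is true among excitatory networks, those with all $a_{ji}\ge0$.
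\end{corollary}

\noindent{\bf Proof:} By Lemma~\ref{fire}, every member of a reliable subnetwork fires. So no oscillator is cut off, and Theorem~\ref{T2} applies. \hfill$\square$

\subsection{All parameters, and a rate independent of network size}

\begin{theorem}\label{T3}
An acyclic network in which each oscillator satisfies (c1) or (c2) is reliable. If every oscillator has a private stimulus, then
\[
\lmax\le-\min_i\frac{2\,\eps_i^2\,\omega_i^2}{(2\pi\omega_i+\Lambda_i+\eps_i^2)^2},
\qquad\text{where }\Lambda_i=\|g\|_\infty\sum_j|a_{ji}| .
\]
\end{theorem}

The first assertion covers the feedforward pair of \cite[Sect.~3.2]{LSY1}, for every nonzero coupling and stimulus amplitude. It also covers every acyclic network in which a layer of independently stimulated, unconnected oscillators drives a second layer of unconnected ones. The second assertion applies when all the $\eps_i$ are made positive, which is the device proposed in \cite{LSY2} to obtain a stationary density. Its proof is a variant of the entropy and Fisher information methods of \cite{Bax,BBP}.

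\medskip
\noindent{\bf Proof:} Reliability follows from Theorem~\ref{T1}(c) by induction. For the bound it suffices to estimate the fiber exponent $\lambda$ of each oscillator $i$. We use the notation of Sect.~2, and write $\bar\mu$ for the stationary measure of $U\cup\{i\}$.

Let $\theta(0)$ be uniformly distributed and independent of everything else. Let $\mathcal X$ be the $\sigma$-field generated by the whole upstream trajectory; it is independent of $W_i$. Let $S(t)$ be the conditional differential entropy of $\theta(t)$ given $\mathcal X$. Then $S(0)=0$ and $-\infty<\E\log f_t'(\theta(0))\le S(t)\le0$.

Consider an interval $[s,s+\tau]$. Let $B$ be the path of increments of $W_i$ on it, and $\Delta$ the total increment. Given $\mathcal X$ and $B$, the phase $\theta(s+\tau)$ is the image of $\theta(s)$ under the diffeomorphism $f_{s,s+\tau}$. Writing $\mathcal I$ for mutual information, we therefore have
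\[
-\E\log f'_{s,s+\tau}(\theta(s))=S(s)-S(s+\tau)+\mathcal I\big(\theta(s+\tau);B\mid\mathcal X\big).
\]
Since $\Delta$ is independent of $\mathcal X$, the last term is at least $\mathcal I(\theta(s+\tau);\Delta)$. For smooth $\varphi$ on $S^1$, the Donsker--Varadhan inequality and It\^o's formula give
\begin{align*}
\mathcal I\big(\theta(s+\tau);\Delta\big)
&\ge\E\big[\Delta\,\varphi(\theta(s+\tau))\big]-\log\E\,e^{\tau\varphi(\theta(s+\tau))^2/2}\\
&=\tau\,\E\big[(\eps z\varphi'-\tfrac12\varphi^2)(\theta(s))\big]+O(\tau^{3/2}),
\end{align*}
uniformly in $s$. Sum over a partition of $[0,t]$, use $S(t)\le0$, and let $\tau\to0$. This yields
\[
-\E\log f_t'(\theta(0))\ge\int_0^t\E\big[(\eps z\varphi'-\tfrac12\varphi^2)(\theta(s))\big]\,ds .
\]
Up to a martingale, $\log f_t'$ is the time integral of a continuous function of the state, and the law of the state converges to $\bar\mu$. Dividing by $t$ and letting $t\to\infty$, we obtain
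\[
-\lambda\ge\int(\eps z\varphi'-\tfrac12\varphi^2)\,d\bar\mu .
\]

Let $\bar z=\int z\,d\bar\mu$, and take $\varphi(\theta)=4\eps\bar z\,(\theta-\frac12)$ on $(0,1)$. The jump at $0$ can be smoothed on an interval of length $1/n$ without increasing $\|\varphi\|_\infty$. This changes $z\varphi'$ by only $O(1/n)$, since $z$ vanishes to second order at $0$. Hence
\[
-\lambda\ge4\eps^2\bar z^2-2\eps^2\bar z^2=2\eps^2\bar z^2 .
\]

Finally, apply the generator to $\sin2\pi\theta$. The drift contributes $2\pi\omega(1-2\pi z)+2\pi zV\cos2\pi\theta$. In either interpretation, the noise contributes at most $2\pi\eps^2z$ in absolute value. The total has $\bar\mu$-integral zero, so $\bar z\ge\omega/(2\pi\omega+\Lambda_i+\eps^2)$. \hfill$\square$

\section{Examples: failure of reliability in a chain of four}

Some genericity in the couplings is clearly needed in Theorem~\ref{T2}. For instance, two identical oscillators driven by one stimulated parent synchronize with each other, and if they feed a fourth with opposite couplings, their pulses cancel. The two examples below involve no such symmetry.

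Both use the chain $1\to2\to3\to4$, with only oscillator 1 stimulated. We take $\omega_2=1$ and $a_{12}>0$ small. Then
\[
\dot\theta_2=1+O(a_{12})
\]
uniformly over all stimuli, because $g$ is bounded. The subnetwork $\{1,2\}$ is reliable by Theorem~\ref{T3}, and oscillator 2 fires. By Lemma~\ref{out} and Theorem~\ref{T1}(b), for $a_{23}\neq0$ the subnetwork $\{1,2,3\}$ is reliable for all $\omega_3$ outside a discrete set.

\medskip
\noindent{\bf Example 1} {\it ($\lmax=0$ on an open set of parameters).} Take $\pi\omega_3=\frac1{10}$ and $a_{23}=-\frac15$. Let $P(\theta)=\int_0^\theta(g-1)$, which is periodic with $|P|\le1$. Put $q=-\cot\pi\theta_3$ and $r=q-a_{23}P(\theta_2)$. Then $|q-r|\le\frac15$, and (\ref{ric}) gives
\[
\dot r=\tfrac1{10}(q^2-1)+O(a_{12}).
\]
For small $a_{12}$ we have $\dot r>0$ at $r=-2$ and $\dot r<0$ at $r=-\frac12$. So the compact region $\{-2\le r\le-\frac12\}$ is forward invariant under every stimulus, and this persists for nearby parameters. In this region $|q|\le2.2<\cot\frac\pi{10}$, so $g(\theta_3)=0$.

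Among these nearby parameters there is a nonempty open set on which $\{1,2,3\}$ is reliable. There its unique stationary measure lies in the invariant region, so oscillator 3 is silent and oscillator 4 is cut off. Hence $\lmax=0$ for every stationary measure and all $\omega_4,a_{34}$, although every oscillator has a stimulus or a parent.

\medskip
\noindent{\bf Example 2} {\it (An exceptional frequency).} Assume $g$ is even. We first lock oscillator 3 to oscillator 2 so that all its pulses have the same shape. Take $a_{23}=\eta>0$ small and $\omega_3=1-\eta/2\pi$. Let $\psi=\theta_3-\theta_2$, and set
\[
\bar Z(\psi)=\int z(\psi+s)g(s)\,ds=\frac{1-\hat g\cos2\pi\psi}{2\pi},\qquad \hat g=\int g(s)\cos2\pi s\,ds>0 .
\]
Choose a smooth periodic function $P(\theta_2,\psi)$ with $\partial_{\theta_2}P=z(\psi+\theta_2)g(\theta_2)-\bar Z(\psi)$. Then $r=\psi-\eta P$ satisfies
\[
\dot r=-\frac{\eta\hat g}{2\pi}\cos2\pi\psi+O(\eta^2)+O(a_{12}).
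\]
Choose $\eta$ small, and then $a_{12}$ small. The region $\{|r-\frac34|\le\frac1{50}\}$ is then forward invariant under every stimulus, and $|\psi-\frac34|<\frac1{20}$ on it. After a slight change of $\omega_3$, we may also assume that $\{1,2,3\}$ is reliable.

In the stationary regime, $\theta_2$ and $\theta_3$ are more than $\frac15\ge2b$ apart. So $\dot\theta_3=\omega_3$ whenever $|\theta_3|\le b$. Oscillator 3 fires by Lemma~\ref{fire}, and each of its pulses is a translate of $g(\omega_3t)$, $|t|\le\tau=b/\omega_3$.

Now let $\omega_4=k/\pi$ and $a_{34}=\alpha/k$. Between pulses, the transfer matrices of (\ref{lin}) for oscillator 4 are rotations. During a pulse,
\[
u''+\big(k^2+\alpha g(\omega_3t)\big)u=0,\qquad v=u'/k .
\]
Let $u_0,u_1$ be the solutions with $(u,u')=(1,0)$ and $(0,1)$ at $t=0$. Since $g$ is even, the transfer matrix across the pulse is
\[
\begin{pmatrix}u_0u_1'+u_1u_0'&2k\,u_0u_1\\2u_0'u_1'/k&u_0u_1'+u_1u_0'\end{pmatrix}\bigg|_{t=\tau}.
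\]
It is a rotation exactly when
\[
\Gamma(k,\alpha):=u_0'(\tau)u_1'(\tau)+k^2u_0(\tau)u_1(\tau)=0 .
\]

Set $k=0$. By Sturm's theory, the Pr\"ufer angle of $u_1$ at $\tau$ increases strictly to infinity with $\alpha$. So $u_1'(\tau)$ changes sign at some $\alpha_*>0$. There $u_0'(\tau)\ne0$, because the Wronskian is $1$. Thus $\Gamma(0,\cdot)$ changes sign at $\alpha_*$. By continuity, for every small $k>0$ there is $\alpha>0$ with $\Gamma(k,\alpha)=0$.

For these parameters, the transfer matrices of oscillator 4 are products of rotations and at most two bounded factors. Its fiber exponent vanishes, and $\lmax=0$. Yet its input is not constant, and all couplings are excitatory. So the set $Z$ in Theorem~\ref{T1} can be nonempty, and ``almost every'' cannot be removed from Theorem~\ref{T2}. The mechanism is the one behind the transparent energies of the random dimer model \cite{DWP,DSS}.

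\section*{Conclusions}
\addcontentsline{toc}{section}{Conclusions}

For the pulse-coupled networks of \cite{LSY2}, we have established the following.

\begin{enumerate}
\item \emph{For almost all parameters, an acyclic network is reliable unless one of its oscillators is cut off.} Reliability here includes $\lmax<0$, a unique stationary measure, and exponential convergence to one trajectory.

\item \emph{An oscillator with nonconstant input, downstream of any reliable network, is reliable outside a discrete set of frequencies.}

\item \emph{Both obstructions occur.} Silence occurs on an open set of parameters, and exceptional frequencies occur even with purely excitatory coupling.

\item \emph{With a private stimulus at every site there are no exceptions,} and $\lmax$ has a negative upper bound that involves only local quantities.
\end{enumerate}

Our arguments do not locate the exceptional frequencies, and they give no explicit rate for unstimulated oscillators. For those oscillators they also depend on the particular phase response curve $z$, through (\ref{lin}). Whether item 1 has an analogue for other response curves is not addressed here.

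\end{document}
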